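\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerpreview}{Theorem}
\newenvironment{preview}[1]
 {\renewcommand{\theinnerpreview}{\ref{#1}}\begin{innerpreview}}
 {\end{innerpreview}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\newcommand{\rca}{\mathbf{RCA}_0}
\newcommand{\aca}{\mathbf{ACA}_0}
\newcommand{\lo}{\mathsf{LO}}
\newcommand{\nat}{\mathsf{Nat}}
\newcommand{\N}{\mathbb N}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\lev}{\operatorname{lev}}

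\title{Goodstein catches up with Buchholz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguilera, Freund, Rathjen and Weiermann have characterized arithmetical transfinite recursion by a Goodstein theorem in which coefficients may change. We use Goodstein sequences of the same kind to characterize $\Pi^1_1$-transfinite recursion and the existence of $\beta$-models of $\Pi^1_1$-comprehension. Our sequences are based on collapsing functions that act on finite sets of natural numbers. The central step shows that these functions recover the full strength of Buchholz's ordinal functions when one passes to direct limits.
\end{abstract}

\maketitle

\section{Introduction}

A Goodstein sequence is produced by two alternating operations: one changes the base in the representation of a number, and one subtracts one. Goodstein~\cite{goodstein} proved that the sequences for hereditary exponential notation reach zero, and Kirby and Paris~\cite{kirby-paris} showed that Peano arithmetic cannot prove this. Other representations have led to independence from predicative analysis~\cite{AFWW}, from Kripke-Platek set theory~\cite{fractal} and from the theory $\mathbf{ID}_2$ of twice iterated inductive definitions~\cite{gjetaj-weiermann}.

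These independent statements belong to first order arithmetic. J.~Aguilera, A.~Freund, M.~Rathjen and A.~Weiermann~\cite{AFRW} discovered that Goodstein sequences can also express the existence of infinite sets, in the sense of reverse mathematics~\cite{simpson}, if the coefficients of a representation are changed along with its base. Their framework rests on Girard's dilators~\cite{girard}, which had been linked to Goodstein sequences in~\cite{AGW}. To recall it, we write $\lo$ for the category of linear orders and embeddings, and $\nat$ for its full subcategory on the orders $b=\{0,\dots,b-1\}$.

\begin{definition}[\cite{AFRW}]\label{def:goodstein}
A \emph{Goodstein dilator} is a pullback preserving functor $D:\nat\to\lo$ whose values are non-empty initial segments of~$\N$, such that $D(f)(0)=0$ holds for all morphisms~$f$. It is \emph{weakly finite} if each $D(b)$ is finite.

A \emph{Goodstein system} $(b,c)$ is given by numbers $0<b(0)\leq b(1)\leq\dots$ and embeddings $c_i:b(i)\to b(i+1)$, subject to one requirement: whenever we have $d(i)<b(i)$ for all~$i$, each infinite subset of $\N$ contains indices $i<j$ with $c_{j-1}\circ\dots\circ c_i(d(i))\leq d(j)$.

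The \emph{Goodstein sequence} with start $m_0\in D(b(0))$ has $m_{i+1}=D(c_i)(m_i)-1$ as long as $m_i\neq0$. The \emph{extended Goodstein theorem for~$D$} says that this sequence reaches zero, for every Goodstein system and every start. Its restriction to systems with $c_i(n)=n$ for all $i$ and $n$ is the theorem \emph{without coefficient changes}.
\end{definition}

The main result of~\cite{AFRW} concerns a Goodstein dilator~$A$ that is derived from the Ackermann function. Its extension to infinite orders matches the Veblen hierarchy. As a consequence, the extended Goodstein theorem for~$A$ is equivalent to arithmetical transfinite recursion, over $\rca_0$ with $\Sigma^0_2$-induction.

Two later papers reach $\Pi^1_1$-comprehension. Aguilera, F.~Pakhomov and Weiermann~\cite{APW} associate a fast-growing functor $B_D$ with each weakly finite dilator~$D$. They prove that $\Pi^1_1$-comprehension holds if and only if all these functors are weakly finite dilators again, which can be read as a statement about Goodstein sequences due to~\cite{AFRW}. P.~Uftring~\cite{uftring} characterizes the same axiom by inverse Goodstein sequences, which have transfinite length. Both results quantify over dilators. Some such quantifier is needed, because the Goodstein theorem for one computable dilator has complexity~$\Pi^1_2$, and no true $\Pi^1_2$-sentence implies $\Pi^1_1$-comprehension.

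In the present paper we pass from $\Pi^1_1$-comprehension to its iterations along arbitrary well orders, while keeping ordinary Goodstein sequences of natural numbers. Let us describe the simplest instance of our representation. For a base~$b$, we consider the expression~$0$ as well as all expressions
\begin{equation*}
\psi_x(\gamma)\quad\text{with}\quad x<b\quad\text{and}\quad\gamma=2^{m_0}+\dots+2^{m_{k-1}},
\end{equation*}
where $m_0>\dots>m_{k-1}$ are previously constructed expressions (possibly with $k=0$). The expression $0$ is minimal. The others are compared by their levels~$x$, and for equal levels by their arguments~$\gamma$, in the manner of binary numerals. Call a subexpression $\psi_y(\delta)$ of $m_i$ visible if its own level and the levels of all subexpressions of $m_i$ that enclose it are at least~$x$. We demand, hereditarily, that each visible $\psi_y(\delta)$ in $m_i$ satisfies
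\begin{equation*}
\text{(A)}\quad\delta<2^{m_0}+\dots+2^{m_{i-1}}\text{ if $y=x$},\qquad\qquad\text{(B)}\quad\delta<\gamma.
\end{equation*}
Condition~(A) is modelled on the Ackermann normal forms of~\cite{AFRW} (credited there to T.~Arai) and on the normal forms of~\cite{APW}. Condition~(B) comes from W.~Buchholz's ordinal notations~\cite{buchholz}.

It will turn out that only finitely many expressions meet both conditions. Let $\Psi(b)$ be their number. The first values are
\begin{equation*}
\Psi(0)=1,\qquad\Psi(1)=3,\qquad\Psi(2)=n+2^n\quad\text{for}\quad n=2059+2^{2059}.
\end{equation*}
If we list the expressions in increasing order, each number below $\Psi(b)$ receives a unique normal form, and each $\psi_x$ becomes an increasing partial function on~$\N$. A coefficient change $c:b\to b'$ replaces every $\psi_x$ by $\psi_{c(x)}$. In this way $\Psi$ becomes a Goodstein dilator. Its extension $\widehat\Psi(X)$ to a linear order~$X$ consists of the expressions with levels in~$X$.

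Our first result is the counterpart of the connection between Ackermann and Veblen. We write $O_\omega(X)$ for the order of principal terms in Buchholz's notation system with one collapsing function for each $x\in X$. The relation $\preceq$ denotes embeddability, and products are ordered with priority on the first factor. The theorems in this introduction are numbered according to the place where they are proved.

\begin{preview}{thm:buchholz}
Provably in $\rca_0$, every linear order~$X$ satisfies
\begin{equation*}
\widehat\Psi(X)\preceq O_\omega(1+X)\qquad\text{and}\qquad O_\omega(X)\preceq\widehat\Psi(\N+X\times2+2).
\end{equation*}
\end{preview}

The extended Goodstein theorem for~$\Psi$ is thus equivalent to the statement that $O_\omega$ preserves well foundedness. It implies the one for the Ackermann function, and it cannot be proved by $\Pi^1_1$-comprehension with bar induction (Corollary~\ref{cor:concrete}).

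The construction can be relativized: given a weakly finite Goodstein dilator~$D$, we let the exponents $m_i$ be $D$-representations with previously constructed expressions as coefficients. This yields term systems $T_D(X)$. If the systems $T_D(b)$ are finite, then we obtain a Goodstein dilator $\Psi_D$ with $\Psi_D(b)\cong D(T_D(b))$. The case described above is $D(b)=1+b$. Here is our main result.

\begin{preview}{thm:main}
Over $\rca_0$, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Pi^1_1$-transfinite recursion,
\item if $D$ is a weakly finite dilator, then so is $T_D$,
\item if the extended Goodstein theorem holds for a weakly finite Goodstein dilator~$D$, then $\Psi_D$ exists and the extended Goodstein theorem holds for~$\Psi_D$.
\end{enumerate}
\end{preview}

We also determine what remains when coefficient changes are forbidden in the conclusion.

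\begin{preview}{thm:beta}
Over $\aca$, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every set lies in a countable $\beta$-model of $\Pi^1_1$-comprehension,
\item if the extended Goodstein theorem holds for a weakly finite Goodstein dilator~$D$, then $\Psi_D$ exists and satisfies the Goodstein theorem without coefficient changes.
\end{enumerate}
\end{preview}

Let us say how the proofs relate to earlier work. Freund and Rathjen~\cite{FR} have characterized both set existence principles by term systems that obey condition~(B) alone. We use their theorem, so that no ordinal analysis is carried out here. Their systems are typically infinite even for a single level, which is why they do not yield representations of numbers. On the other side, the functor $B_D$ from~\cite{APW} corresponds to our construction with a single level. It cannot simply be iterated, since condition~(A) alone admits descending sequences when there are infinitely many levels (Remark~\ref{rmk:both}). The new ingredient is Theorem~\ref{thm:embedding}, which shows that (A) can be imposed on all levels at once without loss of strength.

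\section{Goodstein dilators and finite collapsing}\label{sect:finite}

This section introduces the term systems $T_D(X)$ and shows when they give rise to Goodstein dilators. We begin with notation and with the results that we import.

A \emph{predilator} is a functor $D:\lo\to\lo$ together with a natural family of maps $\supp$ from $D(X)$ to the finite subsets of~$X$, such that each embedding~$f$ satisfies
\begin{equation*}
\rng(D(f))=\{\alpha\,|\,\supp(\alpha)\subseteq\rng(f)\}.
\end{equation*}
It is a \emph{dilator} if it preserves well foundedness, and it is weakly finite if all orders $D(n)$ with $n\in\N$ are finite. A \emph{constructor} of arity~$n$ is an element of $D(n)$ with support~$n$, tagged with its arity. Each $\alpha\in D(X)$ has a unique description $\sigma(a)$ as the image of a constructor~$\sigma$ under the map induced by the enumeration of $a=\supp(\alpha)$. In second order arithmetic, $D$ is coded by its restriction to $\nat$, and $D(X)$ is the set of these descriptions. Thus $D(X)$ is a suborder of $D(Y)$ when $X$ is a suborder of~$Y$.

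Every Goodstein dilator extends to a predilator, uniquely up to natural isomorphism \cite[Section~2]{AFRW}. We use the same letter for the extension.

\begin{theorem}[$\rca$; {\cite[Theorems~2.8 and~2.10]{AFRW}}]\label{thm:AFRW}
A Goodstein dilator $D$ satisfies the extended Goodstein theorem precisely if it is a dilator. It satisfies the Goodstein theorem without coefficient changes precisely if $D(\N)$ is well founded.
\end{theorem}

Three predilators will be used throughout. The first is $I(X)=1+X$, with new minimum~$0$, which extends a weakly finite Goodstein dilator. The second is the lexicographic order $\omega(X)$ on weakly decreasing finite sequences. The third is the order $2^X$ on finite subsets of~$X$, where $\delta<\gamma$ means that the largest element of the symmetric difference $\delta\triangle\gamma$ belongs to~$\gamma$. Over $\rca$, arithmetical comprehension holds precisely if $X\mapsto2^X$ is a dilator~\cite{girard87,hirst}. Note that $\delta\subseteq\gamma$ entails $\delta\leq\gamma$. With $\gamma_{>\alpha}=\{\beta\in\gamma\,|\,\beta>\alpha\}$ we also have
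\begin{equation}\label{eq:prefix}
\delta<\gamma\text{ and }\max(\delta\triangle\gamma)>\alpha\quad\Rightarrow\quad\delta<\gamma_{>\alpha}.
\end{equation}
We write $2^D$ and $D\times\N$ for the predilators with values $2^{D(X)}$ and $D(X)\times\N$.

\begin{definition}[$\rca$]\label{def:terms}
For a predilator~$E$ and a linear order~$Y$, put $R^0=\emptyset$ and let $R^{n+1}$ consist of the terms $\psi_y(\sigma)$ with $(y,\sigma)\in Y\times E(R^n)$, ordered like these pairs. The union of the increasing chain of orders $R^n$ is denoted by $R_E(Y)$. A term $t=\psi_y(\sigma)$ has \emph{level} $\lev(t)=y$ and \emph{argument} $\arg(t)=\sigma$. Its \emph{height} is the least $n$ with $t\in R^{n+1}$. Its \emph{subterms} are $t$ and the subterms of the elements of $\supp(\sigma)$. For $x\in Y$ we set
\begin{equation*}
S_x(t)=\begin{cases}\{t\}\cup S_x(\arg(t))&\text{if $\lev(t)\geq x$},\\ \emptyset&\text{otherwise},\end{cases}\qquad S_x(\sigma)=\bigcup_{s\in\supp(\sigma)}S_x(s).
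\end{equation*}
The second clause is used for any object whose support consists of terms. The suborder $O_E(Y)\subseteq R_E(Y)$ contains the terms in which every subterm $\psi_x(\sigma)$ satisfies
\begin{equation}\label{eq:B}\tag{B}
\arg(s)<\sigma\quad\text{for all }s\in S_x(\sigma).
\end{equation}
For a predilator~$D$, the suborder $T_D(Y)\subseteq O_{2^D}(Y)$ contains the terms in which every subterm $\psi_x(\gamma)$ does also satisfy
\begin{equation}\label{eq:A}\tag{A}
\arg(s)<\gamma_{>\alpha}\quad\text{for all $\alpha\in\gamma$ and all $s\in S_x(\alpha)$ with $\lev(s)=x$}.
\end{equation}
\end{definition}

Terms are finite objects, and all these notions are primitive recursive in the given data (cf.~\cite[Section~2]{FR}). An embedding $f:Y\to Y'$ acts on terms by replacing each level $y$ by~$f(y)$. By induction on heights, this action is an order embedding that transforms $S_x$ into $S_{f(x)}$. So it preserves and reflects~\eqref{eq:A} and~\eqref{eq:B}. Hence $O_E$ and $T_D$ are predilators, where the support in $Y$ is the set of levels that occur in a term.

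For a well order~$\nu$, the map $t\mapsto(\lev(t),\arg(t))$ exhibits $O_E(\nu)$ as a $\nu$-fixed point of~$E$ in the sense of~\cite[Definition~1.4]{FR}: the set $G_x(\sigma)$ from that definition is $\{\arg(s)\,|\,s\in S_x(\sigma)\}$. As $\nu$-fixed points are unique \cite[Corollary~2.2]{FR}, the results of Freund and Rathjen take the following form.

\begin{theorem}[$\rca$; {\cite[Theorem~1.6 and Corollary~1.7]{FR}}]\label{thm:FR}
For an infinite well order~$\nu$, we have $\Pi^1_1$-recursion along $\nu$ precisely if $O_E(\nu)$ is well founded for every dilator~$E$. For $\nu=\N$, this holds precisely if every set lies in a countable $\beta$-model of $\Pi^1_1$-comprehension.
\end{theorem}

We can now give the official definition of our representations.

\begin{definition}[$\rca$]\label{def:Psi}
Let $D$ be a weakly finite Goodstein dilator. We say that $\Psi_D$ \emph{exists} if the restriction of $D\circ T_D$ to $\nat$ is naturally isomorphic to a weakly finite Goodstein dilator. The latter is then unique and is denoted by $\Psi_D$. We abbreviate $\Psi=\Psi_I$ and $\widehat\Psi(X)=1+T_I(X)$.
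\end{definition}

If $\Psi_D$ exists, its extension to $\lo$ is isomorphic to $D\circ T_D$. To recover the notation from the introduction, write a finite set $\gamma$ as $\sum_{\alpha\in\gamma}2^\alpha$.

\begin{example}
By~\eqref{eq:A}, the largest element $\alpha$ of the argument of a term $\psi_x(\gamma)$ has no term of level~$x$ in $S_x(\alpha)$. Hence $T_I(1)$ consists of $\psi_0(\emptyset)$ and $\psi_0(\{0\})$, so that $\Psi(1)=3$.

In $T_I(2)$, the arguments at level~$1$ are the arbitrary sets that consist of terms of level~$0$ and possibly of~$0$. Let $u=\psi_1(\emptyset)$ and $v=\psi_1(\{0\})$. The arguments at level~$0$ are the sets $\gamma\cup\delta$ with $\gamma\subseteq\{u,v\}$, where $\delta$ is any set of elements below $\psi_0(\gamma)$ in $\widehat\Psi(2)$. So the terms come in five consecutive blocks, each of which raises their number from $n$ to $g(n)=n+2^{1+n}$. This yields $\Psi(2)=1+g^5(0)$, as stated in the introduction. For instance, the coefficient change $c:1\to2$ with $c(0)=1$ sends the number $2=\psi_0(\{0\})$ to the number $v=2060+2^{2059}$.
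\end{example}

\begin{remark}\label{rmk:both}
Neither condition can be dropped. Without~\eqref{eq:A}, the terms $t_0=\psi_0(\emptyset)$ and $t_{n+1}=\psi_0(\{t_n\})$ would make $T_I(1)$ infinite. Without~\eqref{eq:B}, the order $T_I(\N)$ would contain the descending sequence
\begin{equation*}
\psi_0\{\psi_2\emptyset\}>\psi_0\{\psi_1\{\psi_3\emptyset\}\}>\psi_0\{\psi_1\{\psi_2\{\psi_4\emptyset\}\}\}>\dots.
\end{equation*}
\end{remark}

Together, the two conditions turn well foundedness into finiteness.

\begin{proposition}[$\aca$]\label{prop:finite}
Let $D$ be a weakly finite dilator such that $T_D(\N)$ is well founded. Then $T_D$ is weakly finite. If $D$ is a Goodstein dilator, then $\Psi_D$ exists.
\end{proposition}
\begin{proof}
Fix $b\in\N$. The orders $T=T_D(b)\subseteq T_D(\N)$ and $D(T)$ are well founded. For $x\leq b$, we collect the outermost subterms of level below~$x$ by
\begin{equation*}
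K_x(t)=\begin{cases}\{t\}&\text{if $\lev(t)<x$},\\ \bigcup\{K_x(s)\,|\,s\in\supp(\arg(t))\}&\text{otherwise}.\end{cases}
\end{equation*}
Put $T[x,F]=\{t\in T\,|\,K_x(t)\subseteq F\}$. By arithmetical induction from $x=b$ down to $x=0$, we show that $T[x,F]$ is finite for each finite $F\subseteq T$. This suffices because of $T=T[0,\emptyset]$. The base case holds by $T[b,F]=F$.

For $x<b$, let $C$ be the set of terms of level~$x$ in $T[x,F]$. Each $t\in T[x,F]$ satisfies $K_{x+1}(t)\subseteq F\cup C$. By the induction hypothesis, it is thus enough to show that $C$ is finite. Assume that it is not. As $C$ is well ordered, the set $C_0$ of its elements with finitely many predecessors in~$C$ is infinite as well.

Given $t=\psi_x(\gamma)\in C_0$ with $\gamma\neq\emptyset$, we put $\alpha=\min(\gamma)$ and call $t^-=\psi_x(\gamma_{>\alpha})$ the parent of~$t$. It inherits~\eqref{eq:A} from~$t$. To check~\eqref{eq:B}, consider $s\in S_x(\beta)$ with $\beta\in\gamma_{>\alpha}$. We have $\arg(s)<\gamma$, and a comparison of heights shows $\beta\notin\arg(s)$. So~\eqref{eq:prefix} yields $\arg(s)<\gamma_{>\alpha}$. In view of $K_x(t^-)\subseteq K_x(t)$ and $t^-<t$ we get $t^-\in C_0$. Thus $C_0$ is a tree with root $\psi_x(\emptyset)$.

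This tree is finitely branching. Indeed, with $t$ and $\alpha$ as before, let $p\in\supp(\alpha)$ and $r\in K_{x+1}(p)\setminus F$. Then $r$ lies in $C\cap S_x(\alpha)$, so that~\eqref{eq:A} gives $r<t^-$. Therefore
\begin{equation*}
\supp(\alpha)\subseteq T[x+1,F\cup\{r\in C\,|\,r<t^-\}].
\end{equation*}
The right side depends on $t^-$ only, and it is finite by the induction hypothesis. Since $D$ is weakly finite, there are finitely many possibilities for~$\alpha$. Now K\H{o}nig's lemma provides an infinite branch. The elements $\alpha$ that are added along it descend in $D(T)$, which is impossible.

Finally, let $D$ be a Goodstein dilator. Replace each finite order $D(T_D(b))$ by the isomorphic initial segment of~$\N$. The resulting functor has supports and hence preserves pullbacks \cite[Proposition~2.1]{AFRW}. Its morphisms fix~$0$, since they have the form $D(f)$ for embeddings $f$ between finite orders.
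\end{proof}

We close the section with a lemma that takes care of several routine translations between term systems.

\begin{lemma}[$\rca$]\label{lem:transfer}
Let $Y$ be a suborder of $Y'$, and let $E,E',D,D'$ be predilators.
\begin{enumerate}[label=(\alph*)]
\item Let $U$ consist of the terms in $O_{E'}(Y')$ with level in~$Y$. Assume that there is an embedding $\rho:E(U)\to E'(O_{E'}(Y'))$ with $S_y(\rho(\sigma))\subseteq S_y(\sigma)$ for all $y\in Y$ and all~$\sigma$. Then we have $O_E(Y)\preceq U$.
\item Let $U$ consist of the terms in $T_{D'}(Y')$ with level in~$Y$. Assume that there is an embedding $\rho:D(U)\to D'(T_{D'}(Y'))$ with $S_y(\rho(\alpha))\subseteq S_y(\alpha)\cup H$ for all $y\in Y$ and all~$\alpha$. Here $H$ is a set of terms $s$ with $\lev(s)\notin Y$ and with $\arg(s)<\{\rho(\beta)\}$ for every $\beta\in D(U)$. Then we have $T_D(Y)\preceq U$.
\end{enumerate}
\end{lemma}
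\begin{proof}
For~(b) we define
\begin{equation*}
o(\psi_x(\gamma))=\psi_x(\gamma^o)\quad\text{with}\quad\gamma^o=\{\alpha^o\,|\,\alpha\in\gamma\}\quad\text{and}\quad\alpha^o=\rho(D(o)(\alpha)).
\end{equation*}
By induction on~$n$ we show that $o$ embeds the terms $s$ of height below $n$ into~$U$, with $S_y(o(s))\subseteq o[S_y(s)]\cup H$ for all $y\in Y$. Assume this for~$n$. For supports of height below~$n$, the maps $\alpha\mapsto\alpha^o$ and $\gamma\mapsto\gamma^o$ are then defined and order preserving, and we have $S_y(\alpha^o)\subseteq o[S_y(\alpha)]\cup H$. Hence $o$ is order preserving and satisfies the inclusion on terms of height at most~$n$.

It remains to check~\eqref{eq:A} and~\eqref{eq:B} for $\psi_x(\gamma^o)$. For an element $o(s)$ of $S_x(\alpha^o)$ with $s\in S_x(\alpha)$, they follow from the same conditions for $\psi_x(\gamma)$, due to $\arg(o(s))=\arg(s)^o$ and $(\gamma_{>\alpha})^o=(\gamma^o)_{>\alpha^o}$. An element of $H$ is irrelevant for~\eqref{eq:A}, and its argument lies below $\{\alpha^o\}\leq\gamma^o$. Part~(a) is proved by the same induction, with $o(\psi_x(\sigma))=\psi_x(\rho(E(o)(\sigma)))$ and $H=\emptyset$.
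\end{proof}

\section{From finite collapsing to Buchholz's hierarchy}\label{sect:embedding}

Our aim is now to embed the orders $O_E(X)$ into orders $T_D(Y)$ with weakly finite~$D$. We first bring $E$ into a convenient form, then enforce condition~\eqref{eq:A}, and then make the dilator weakly finite. The theorems from the introduction are deduced at the end of the section.

\begin{definition}[$\rca$]
A \emph{tree predilator} with labels in a linear order~$W$ is a predilator $P$ of the following form. Each $P(X)$ is a set of finite sequences in $W+X$ that is closed under initial segments. It is ordered lexicographically, with proper initial segments counting as smaller. The support of a sequence is the set of its entries from~$X$, and $P(f)$ applies $f$ to these entries.
\end{definition}

Since $P$ is a predilator, a sequence stays in $P(X)$ when its entries from $X$ are moved in an order preserving way. An example with $W=\emptyset$ is $\omega(\cdot)$. The next result is a variant of Girard's representation of dilators by dendroids~\cite{girard}. It is proved in Appendix~\ref{appendix}.

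\begin{proposition}[$\aca$]\label{prop:tree}
For each dilator~$E$ there are a tree dilator~$P$ and a natural family of embeddings $\eta:E(X)\to P(X)$ that preserve supports.
\end{proposition}

Up to Theorem~\ref{thm:embedding}, we work in $\rca$ with a fixed linear order~$X$ and a fixed tree predilator~$P$ with labels in~$W$. We assume $\langle\rangle\in P(\emptyset)$, as $P$ is empty otherwise.

The idea is as follows. A term $\psi_x(\tau)$ may have subterms of level~$x$ that lie just below it, while condition~\eqref{eq:A} asks that they are dominated before $\tau$ is mentioned. We will therefore replace $\tau$ by a finite set that contains $\tau$ together with larger approximations, in which such subterms are rounded up to new constants.

To make room for these constants, we pass to the levels $X\times2$. We identify $x\in X$ with $(x,0)$ and put $x^+=(x,1)$ as well as $\Omega_x=\psi_{x^+}(\langle\rangle)$. Note that $\Omega_x$ is the least term above all terms of level~$x$.

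\begin{definition}
Let $V\subseteq O_P(X\times2)$ consist of the terms in which each subterm is either of the form $\Omega_x$, or of the form $\psi_x(\tau)$ with $x\in X$ such that no $\Omega_z$ with $z\geq x$ occurs in~$\tau$. For $x\in X$ we put $V_x=\{\tau\in P(V)\,|\,\psi_x(\tau)\in V\}$.
\end{definition}

Clearly $V$ contains $O_P(X)$ and is closed under subterms. For $x\leq y$ we have $S_y(\tau)\subseteq S_x(\tau)$ and hence $V_x\subseteq V_y$.

We will modify terms before we know that the result respects~$P$. For this reason we view them as elements of $R_Q(X\times2)$, where $Q(Z)$ is the order of all finite sequences in $W+Z$. By an \emph{entry} we mean a label or a term of this larger system. For $x\in X$, consider an alphabet that contains, in increasing order: a closing bracket~$]$, the labels, the terms of level at most~$x^+$, and an opening bracket $[_y$ for each level $y>x^+$. Entries and sequences are written as words by the clauses
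\begin{align*}
w_x(p)&=p&&\text{if the entry $p$ is a letter},\\
w_x(\psi_y(\tau))&=[_y\,w_x(\tau)&&\text{if $y>x^+$},\\
w_x(\langle p_0,\dots,p_{n-1}\rangle)&=w_x(p_0)\cdots w_x(p_{n-1})\,].
\end{align*}
If $\xi<\zeta$ are two entries or two sequences, then $w_x(\xi)$ and $w_x(\zeta)$ differ at a position where both are defined, and $w_x(\xi)$ has the smaller letter at the first such position. This follows by induction on the length of the words. We will use it without further mention. Positions are counted from zero.

A letter that is a term of level~$x$ will be called an \emph{$x$-letter}. For $\tau\in P(V)$, the $x$-letters of $w_x(\tau)$ lie in $S_x(\tau)$. Any other $s\in S_x(\tau)$ of level~$x$ lies in $S_x(\arg(q))$ for one of these letters~$q$, so that~\eqref{eq:B} yields $s<q$.

\begin{definition}
An \emph{$x$-record} of $\tau\in V_x$ is a position~$j$ at which $w_x(\tau)$ has an $x$-letter~$q$ that is larger than all earlier $x$-letters. We then obtain the sequence $\tau[x,j]$ by replacing this occurrence of $q$ with $\Omega_x$ and deleting all later entries from each sequence that encloses it.
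\end{definition}

If $u$ consists of the first $j$ letters of $w_x(\tau)$, then $w_x(\tau[x,j])$ is $u\,\Omega_x$ followed by closing brackets. So $\tau[x,j]$ is determined by $x$ and~$u$, and we have $\tau<\tau[x,j]$. We round at records only, because this preserves normal forms:

\begin{lemma}\label{lem:rounding}
If $j$ is an $x$-record of $\tau\in V_x$, then we have $\tau[x,j]\in P(V)$. For $z\leq x$ in~$X$, each $s\in S_z(\tau[x,j])\setminus S_z(\tau)$ satisfies $\lev(s)>x$ and $\arg(s)<\tau$.
\end{lemma}
\begin{proof}
Let $q$ be the letter at position~$j$. The nested occurrences that lead to it can be listed as
\begin{equation*}
\delta_0=\tau,\quad t_1=\psi_{y_1}(\delta_1),\quad\dots,\quad t_k=\psi_{y_k}(\delta_k),\quad t_{k+1}=q,
\end{equation*}
where $t_{i+1}$ is an entry of $\delta_i$. We have $y_i>x$, and $y_i\in X$ because $\delta_i$ is non-empty. Put $t'_{k+1}=\Omega_x$, let $\delta_i'$ consist of the entries of $\delta_i$ before $t_{i+1}$ followed by $t'_{i+1}$, and set $t_i'=\psi_{y_i}(\delta_i')$ for $1\leq i\leq k$. Then we have $\delta'_0=\tau[x,j]$ and $\delta_i<\delta_i'$.

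\begin{claim}
Let $\xi$ be one of the sequences $\delta_i$ or one of the entries~$t_i$. Let $\zeta$ be a sequence or entry, respectively, whose word has an occurrence in $w_x(\tau)$ that starts strictly before the given occurrence of $w_x(\xi)$. Then $\xi$ and $\xi'$ are both smaller or both larger than~$\zeta$.
\end{claim}
\noindent To see this, let $n$ be the position of our occurrence of $q$ within $w_x(\xi)$. The word $w_x(\zeta)$ cannot have $q$ at position~$n$, since $q$ does not occur in $w_x(\tau)$ before~$j$. So we have $\xi\neq\zeta$, and the words first differ at some position $m\leq n$. If $m<n$, the claim holds because $w_x(\xi)$ and $w_x(\xi')$ agree before~$n$. If $m=n$, the letter of $w_x(\zeta)$ at this position occurs in $w_x(\tau)$ before~$j$. It is neither $\Omega_x$ nor an $x$-letter $\geq q$. Hence it lies below $q$ or above $\Omega_x$, which proves the claim.

By the claim, $t'_{i+1}$ and $t_{i+1}$ compare in the same way with the earlier entries of~$\delta_i$. So each $\delta'_i$ arises from an initial segment of $\delta_i$ by an order preserving move, which means that it respects~$P$. The claim also shows
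\begin{equation}\label{eq:rounded}
l<i\leq k\text{ and }\delta_i<\delta_l\quad\Rightarrow\quad\delta_i'<\delta_l.
\end{equation}
Since $t_i$ and $t_i'$ have the same level for $i\leq k$, we can describe the sets $S_y(\delta_l')$ for $y\in X$. Each element lies in $S_y(\delta_l)$, or it is $\Omega_x$, or it is a term $t_i'$ with $l<i\leq k$ and $t_i\in S_y(\delta_l)$.

Take $l\geq1$ and $y=y_l$. In all three cases the argument lies below $\delta_l<\delta_l'$. This is due to condition~\eqref{eq:B} for~$t_l$, to $\delta_l\neq\langle\rangle$, and to~\eqref{eq:B} combined with~\eqref{eq:rounded}, respectively. So $t_l'$ satisfies~\eqref{eq:B}. The only new constant in $t_l'$ is $\Omega_x$, where $x<y_l$. Downward induction on~$l$ now yields $t_l'\in V$, and hence $\delta_0'\in P(V)$.

Finally, take $l=0$ and $y=z$. An element of $S_z(\delta_0')\setminus S_z(\tau)$ is $\Omega_x$ or some $t_i'$ with $i\leq k$, so that its level exceeds~$x$. In the first case we have $\langle\rangle<\tau$. In the second, $t_i\in S_x(\tau)$ and $\tau\in V_x$ entail $\delta_i<\tau$, and~\eqref{eq:rounded} gives $\delta_i'<\tau$.
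\end{proof}

It can happen that $\tau$ and the argument of its letter $q$ are rounded to the same sequence. To separate them, we count how often this repeats. A similar counter $H_*$ is used for the Veblen hierarchy in~\cite[Section~3]{AFRW}.

\begin{definition}
For a word $u$ and a term $q\in V$ of level $x\in X$, we use recursion on the height of $q$ to define
\begin{equation*}
h(u,q)=\begin{cases}h(u,q')+1&\text{if $w_x(\arg(q))$ begins with $u\,q'$ for an $x$-letter $q'$},\\0&\text{otherwise}.\end{cases}
\end{equation*}
If $j$ is an $x$-record of $\tau\in V_x$ and $w_x(\tau)$ begins with $u\,q$, where $u$ has length~$j$, then we put $e_{x,j}(\tau)=(\tau[x,j],h(u,q))$. For $\tau\in V_x$ we now set
\begin{equation*}
F_x(\tau)=\{(\tau,0)\}\cup\{e_{y,j}(\tau)\,|\,x\leq y\in X\text{ and $j$ is a $y$-record of $\tau$}\}.
\end{equation*}
\end{definition}

Only finitely many levels occur in~$\tau$. By Lemma~\ref{lem:rounding}, we can thus view $F_x(\tau)$ as an element of $2^{P(V)\times\N}$. We have included the records at levels $y>x$ in order to get
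\begin{equation}\label{eq:levels}
F_y(\tau)\leq F_x(\tau)\quad\text{for $\tau\in V_x$ and $x\leq y\in X$},
\end{equation}
which holds because the left side is a subset of the right. This inequality will secure condition~\eqref{eq:B} across different levels.

For $\sigma,\tau\in V_x$ and $y\geq x$, the sequence $\tau[y,j]$ contains exactly one occurrence of a constant $\Omega_z$ with $z\geq x$, while $\sigma$ and $\tau$ contain none. This occurrence determines $y$ and~$j$. So $(\tau,0)\in F_x(\sigma)$ entails $\sigma=\tau$, and we have the following:
\begin{equation}\label{eq:unique}
\parbox{.85\textwidth}{If $e\in F_x(\sigma)$ has first component $\tau[y,j]$, then $j$ is a $y$-record of~$\sigma$, the words $w_y(\sigma)$ and $w_y(\tau)$ agree before~$j$, and we have $e=e_{y,j}(\sigma)$.}
\end{equation}
The next two lemmas establish monotonicity.

\begin{lemma}\label{lem:counter}
Assume that $w_x(\tau)$ begins with $u\,q$, for $\tau\in V_x$ and an $x$-letter~$q$. If $q_0\leq q_1$ are terms of level~$x$ in $V$ with $\arg(q_1)<\tau$, then we have $h(u,q_0)\leq h(u,q_1)$.
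\end{lemma}
\begin{proof}
We use induction on the height of~$q_0$. If $h(u,q_0)$ is not zero, then $w_x(\arg(q_0))$ begins with $u\,q_0'$ for an $x$-letter~$q_0'$. Due to $\arg(q_0)\leq\arg(q_1)<\tau$, the word $w_x(\arg(q_1))$ begins with $u\,q_1'$ for a letter with $q_0'\leq q_1'\leq q$. So $q_1'$ is an $x$-letter, and~\eqref{eq:B} yields $\arg(q_1')<\arg(q_1)<\tau$. The induction hypothesis gives $h(u,q_0')\leq h(u,q_1')$. It remains to add one on both sides.
\end{proof}

\begin{lemma}\label{lem:monotone}
For $\sigma<\tau$ in $V_x$ we have $F_x(\sigma)<F_x(\tau)$.
\end{lemma}
\begin{proof}
The set $F_x(\tau)\setminus F_x(\sigma)$ contains $(\tau,0)$. It suffices to show that it has an element above any given $e\in F_x(\sigma)\setminus F_x(\tau)$. For $e=(\sigma,0)$ we take $(\tau,0)$. Now let $e=e_{y,j}(\sigma)$, and let $d$ be the first position at which $w_y(\sigma)$ and $w_y(\tau)$ differ. We cannot have $j<d$, as this would give $e=e_{y,j}(\tau)$. If $j>d$, we get $\sigma[y,j]<\tau$ and hence $e<(\tau,0)$.

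In case $j=d$, the two words begin with $u\,q_0$ and $u\,q_1$, where $q_0<q_1$ and $q_0$ is a $y$-letter. As $\Omega_y$ does not occur in~$\tau$, the letter $q_1$ is an opening bracket or a $y$-letter. If it is a bracket, then $\Omega_y<q_1$ yields $e<(\tau,0)$ again. Otherwise $j$ is a $y$-record of~$\tau$, and we have $\sigma[y,j]=\tau[y,j]$. From $\tau\in V_y$ we get $\arg(q_1)<\tau$, so that Lemma~\ref{lem:counter} gives $e\leq e_{y,j}(\tau)$. This inequality is strict because of $e\notin F_x(\tau)$. By~\eqref{eq:unique} it follows that $e_{y,j}(\tau)$ does not lie in $F_x(\sigma)$.
\end{proof}

We can now show that the approximations do what they were designed for.

\begin{lemma}\label{lem:A}
Let $\tau\in V_x$ and $e=(\tau',n)\in F_x(\tau)$. For each $s\in S_x(\tau')$ of level~$x$ we have $F_x(\arg(s))<F_x(\tau)_{>e}$.
\end{lemma}
\begin{proof}
Let $q$ be the largest $x$-letter in $w_x(\tau')$, so that we have $s\leq q$. Let $i$ be its first position, and let $u$ be the part of the word before~$i$.

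We claim that $w_x(\tau)$ begins with $u\,q$ as well. This is clear for $\tau'=\tau$. If we have $\tau'=\tau[y,j]$ with $y\geq x$, then all terms that enclose the replaced occurrence have level above~$x^+$. So $w_x(\tau')$ consists of an initial segment of $w_x(\tau)$, followed by $w_x(\Omega_y)$ and closing brackets. All its $x$-letters lie in that initial segment, which gives the claim.

It follows that $i$ is an $x$-record of~$\tau$, and $q<\Omega_x$ yields $\tau'<\tau[x,i]$. So the element $e^*=(\tau[x,i],h(u,q))$ of $F_x(\tau)$ lies above~$e$. Suppose that we had $e^*\in F_x(\arg(q))$. By~\eqref{eq:unique}, the word $w_x(\arg(q))$ would begin with $u\,q'$ for an $x$-letter $q'$ with $h(u,q')=h(u,q)$. This contradicts the definition of~$h$. Hence $e^*$ lies in the symmetric difference of $F_x(\arg(q))$ and $F_x(\tau)$. We have $\arg(s)\leq\arg(q)<\tau$, due to $s\leq q\in S_x(\tau)$. By Lemma~\ref{lem:monotone} and~\eqref{eq:prefix} we conclude
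\begin{equation*}
F_x(\arg(s))\leq F_x(\arg(q))<F_x(\tau)_{>e}.\qedhere
\end{equation*}
\end{proof}

The following is the central result of this section.

\begin{theorem}[$\rca$]\label{thm:embedding}
For each tree predilator~$P$ and each linear order~$X$, we have $O_P(X)\preceq T_{P\times\N}(X\times2)$.
\end{theorem}
\begin{proof}
We define a map $o:V\to R_{2^{P\times\N}}(X\times2)$ by $o(\Omega_x)=\psi_{x^+}(\emptyset)$ and
\begin{equation*}
o(\psi_x(\tau))=\psi_x\big(\{(P(o)(\tau'),n)\,|\,(\tau',n)\in F_x(\tau)\}\big).
\end{equation*}
Rounding does not increase heights, since the constants have height zero. So the terms in $\supp(\tau')$ have smaller height than $\psi_x(\tau)$. If $o$ is an embedding on the terms of height below~$m$, then the clause is meaningful for terms of height at most~$m$, and it is order preserving on these by Lemma~\ref{lem:monotone}. By induction, $o$ is an embedding, which clearly preserves levels. In view of $O_P(X)\subseteq V$, it remains to show that its values lie in $T_{P\times\N}(X\times2)$.

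For $x\in X$ and $r,s\in V$, let $s\sqsubseteq_xr$ express that we have $s=r$, or else $\lev(s)>x$ and $\arg(s)<\arg(r)$. This relation is transitive.

\begin{claim}
For $t\in V$, each element of $S_x(o(t))$ has the form $o(s)$ with $s\sqsubseteq_xr$ for some $r\in S_x(t)$.
\end{claim}
\noindent We use induction on the height of~$t$. We may assume $\lev(t)\geq x$, so that $t\in S_x(t)$ accounts for the element $o(t)$. If there is another element, then $t$ has the form $\psi_y(\delta)$ with $x\leq y\in X$, and the element lies in $S_x(o(p))$ for some $p\in\supp(\delta')$. Here $\delta'$ is $\delta$ or a sequence $\delta[z,j]$ with $z\geq y$. By the induction hypothesis, our element is $o(s)$ with $s\sqsubseteq_xr\in S_x(\delta')$. If $r$ lies in $S_x(\delta)\subseteq S_x(t)$, we are done. Otherwise Lemma~\ref{lem:rounding} yields $\lev(r)>z\geq x$ and $\arg(r)<\delta$. We then have $s\sqsubseteq_xr\sqsubseteq_xt$, and the claim is proved.

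Every subterm of a value of~$o$ is again a value of~$o$, and the terms $o(\Omega_x)$ satisfy~\eqref{eq:A} and~\eqref{eq:B} trivially. So it suffices to check both conditions for the outermost symbol of a term $o(\psi_x(\tau))$. Let $e=(\tau',n)\in F_x(\tau)$. By the claim, any element of $S_x(P(o)(\tau'))$ has the form $o(s)$ with $s\sqsubseteq_xr\in S_x(\tau')$. Lemma~\ref{lem:rounding} and $\tau\in V_x$ ensure $\arg(r)<\tau$, so that we get $\arg(s)<\tau$.

If $s$ is a constant $\Omega_y$, then $o(s)$ has empty argument, and~\eqref{eq:B} holds as $F_x(\tau)$ is non-empty. Otherwise $s$ has a level $y\in X$ with $y\geq x$. Both $\arg(s)$ and $\tau$ lie in~$V_y$, so that Lemma~\ref{lem:monotone} and~\eqref{eq:levels} give
\begin{equation*}
F_y(\arg(s))<F_y(\tau)\leq F_x(\tau).
\end{equation*}
This inequality turns into~\eqref{eq:B} when we apply the embedding $P(o)$ to all first components. If $s$ has level~$x$, then we have $s=r\in S_x(\tau')$. In the same way, Lemma~\ref{lem:A} does then yield~\eqref{eq:A}.
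\end{proof}

The predilator $P\times\N$ is not weakly finite. We repair this by attaching dummy coefficients. For a single level, a reduction to weakly finite dilators is already part of~\cite{APW}.

\begin{lemma}[$\aca$]\label{lem:padding}
For each dilator~$E$ there is a weakly finite Goodstein dilator~$D$ that preserves well foundedness and satisfies
\begin{equation*}
T_E(Y)\preceq T_D(1+Y)\preceq D(T_D(1+Y))
\end{equation*}
for all infinite well orders~$Y$.
\end{lemma}
\begin{proof}
For $\alpha=\sigma(a)\in E(Z)$, let $\#\alpha\in\N$ be the code of the constructor~$\sigma$. We put
\begin{equation*}
D(Z)=1+Z+\{(\alpha,d)\in E(Z)\times2^Z\,|\,\text{$d$ has exactly $\#\alpha$ elements}\}.
\end{equation*}
Embeddings act on each component, and $(\alpha,d)$ has support $\supp(\alpha)\cup d$. This is a dilator, since $E(Z)$ and $2^Z$ are well founded for a well order~$Z$. In $D(n)$ we only meet constructors of $E$ with code at most~$n$, so that $D(n)$ is finite. Due to the first summand, $D$ becomes a Goodstein dilator when we identify each $D(n)$ with an initial segment of~$\N$. The second summand yields the second embedding in the lemma.

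For the first embedding, pick $y_0<y_1<\dots$ in~$Y$ and let $\bot$ be the minimum of $1+Y$. The terms $c_n=\psi_\bot(\{\psi_{y_n}(\emptyset)\})$, which are formed with the second summand of~$D$, make up an increasing sequence in $T_D(1+Y)$. We have $S_y(c_n)=\emptyset$ for $y\in Y$. So Lemma~\ref{lem:transfer}(b) applies with $\rho(\alpha)=(\alpha,\{c_n\,|\,n<\#\alpha\})$ and $H=\emptyset$.
\end{proof}

The three steps combine as follows.

\begin{proposition}[$\aca$]\label{prop:lower}
For each dilator~$E$ there is a weakly finite Goodstein dilator~$D$ that satisfies the extended Goodstein theorem and
\begin{equation*}
O_E(\nu)\preceq D(T_D(1+\nu\times2))
\end{equation*}
for all infinite well orders~$\nu$.
\end{proposition}
\begin{proof}
Take $P$ and $\eta$ from Proposition~\ref{prop:tree}. By Lemma~\ref{lem:transfer}(a) with $\rho=\eta$ and by Theorem~\ref{thm:embedding}, we have $O_E(\nu)\preceq O_P(\nu)\preceq T_{P\times\N}(\nu\times2)$. Now apply Lemma~\ref{lem:padding} to the dilator $P\times\N$. The resulting $D$ satisfies the extended Goodstein theorem by Theorem~\ref{thm:AFRW}.
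\end{proof}

We are ready to prove the two characterizations from the introduction.

\begin{theorem}\label{thm:main}
Over $\rca$, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Pi^1_1$-transfinite recursion,
\item if $D$ is a weakly finite dilator, then so is $T_D$,
\item if the extended Goodstein theorem holds for a weakly finite Goodstein dilator~$D$, then $\Psi_D$ exists and the extended Goodstein theorem holds for~$\Psi_D$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that each statement entails arithmetical comprehension. For~(i) this is clear. In $\rca$ we know that $I$ is a dilator. So each of~(ii) and~(iii) implies that $T_I$ is a dilator, in the case of~(iii) by two uses of Theorem~\ref{thm:AFRW}. Writing $\top$ for the maximum of $X+1$, we have an embedding
\begin{equation}\label{eq:aca}
2^X\ni a\mapsto\psi_\top(\{\psi_x(\emptyset)\,|\,x\in a\})\in T_I(X+1).
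\end{equation}
Thus $X\mapsto2^X$ is a dilator, and we may argue in $\aca$.

Assume~(i) and let $D$ be a weakly finite dilator. Then $2^D$ is a dilator. For any well order~$X$, the order $T_D(X)\subseteq O_{2^D}(X+\N)$ is well founded by Theorem~\ref{thm:FR}. Proposition~\ref{prop:finite} shows that $T_D$ is weakly finite, so that~(ii) holds.

Assume~(ii) and let $D$ be as in~(iii). By Theorem~\ref{thm:AFRW} it is a dilator. Hence $T_D$ and $D\circ T_D$ are dilators as well. So $\Psi_D$ exists by Proposition~\ref{prop:finite}, and it satisfies the extended Goodstein theorem by Theorem~\ref{thm:AFRW}.

Finally, assume~(iii). Given a dilator~$E$ and an infinite well order~$\nu$, take $D$ from Proposition~\ref{prop:lower}. By~(iii) and Theorem~\ref{thm:AFRW}, the predilator $D\circ T_D\cong\Psi_D$ is a dilator. It follows that $O_E(\nu)$ is well founded. Theorem~\ref{thm:FR} yields $\Pi^1_1$-recursion along all infinite well orders, and hence along their finite initial segments too.
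\end{proof}

\begin{theorem}\label{thm:beta}
Over $\aca$, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every set lies in a countable $\beta$-model of $\Pi^1_1$-comprehension,
\item if the extended Goodstein theorem holds for a weakly finite Goodstein dilator~$D$, then $\Psi_D$ exists and satisfies the Goodstein theorem without coefficient changes.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume~(i) and let $D$ be as in~(ii). By Theorems~\ref{thm:AFRW} and~\ref{thm:FR}, we know that $D$ is a dilator and that $T_D(\N)\subseteq O_{2^D}(\N)$ is well founded. So $\Psi_D$ exists by Proposition~\ref{prop:finite}, and $\Psi_D(\N)\cong D(T_D(\N))$ is well founded. The second half of Theorem~\ref{thm:AFRW} gives~(ii).

Conversely, let $E$ be a dilator and take $D$ from Proposition~\ref{prop:lower}. By~(ii) and Theorem~\ref{thm:AFRW}, the order $D(T_D(\N))$ is well founded. In view of $1+\N\times2\cong\N$, the same holds for $O_E(\N)$. Now~(i) follows from Theorem~\ref{thm:FR}.
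\end{proof}

The dummy coefficients in Lemma~\ref{lem:padding} depend on a coding, which makes the resulting representations somewhat artificial. For Buchholz's own notation system they can be avoided: the basic case $D=I$ suffices.

\begin{theorem}\label{thm:buchholz}
Provably in $\rca$, every linear order~$X$ satisfies
\begin{equation*}
\widehat\Psi(X)\preceq O_\omega(1+X)\qquad\text{and}\qquad O_\omega(X)\preceq\widehat\Psi(\N+X\times2+2).
\end{equation*}
\end{theorem}
\begin{proof}
Let $\bot$ be the minimum of $1+X$. We apply Lemma~\ref{lem:transfer}(a) with $E=2^I$, $E'=\omega(\cdot)$ and $X\subseteq1+X$. Here $\rho(\gamma)$ is the decreasing enumeration of~$\gamma$, in which $0$ is replaced by $\psi_\bot(\langle\rangle)$. This embeds $T_I(X)\subseteq O_{2^I}(X)$ into the terms of $O_\omega(1+X)$ with level in~$X$. We get the first embedding by sending $0\in\widehat\Psi(X)$ to $\psi_\bot(\langle\rangle)$.

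For the second one, put $Y=X\times2$ and $Y'=\N+Y+\{z_0,z_1\}$ with $z_0<z_1$. By Theorem~\ref{thm:embedding} it suffices to embed $T_{\omega(\cdot)\times\N}(Y)$ into $T_I(Y')$. Let $U\subseteq T_I(Y')$ consist of the terms with level in~$Y$. For $n\in\N$, $p\in U$ and $\tau\in\omega(U)$ we set
\begin{gather*}
c_n=\psi_n(\emptyset),\qquad p*n=\psi_{z_0}(\{p,c_n\}),\\
\rho(\tau,n)=\psi_{z_1}(\{p*k\,|\,\text{$p$ occurs exactly $k>0$ times as an entry of $\tau$}\}\cup\{c_n\}).
\end{gather*}
These terms lie in $T_I(Y')$, since their arguments consist of terms of lower level. As we have $c_n<p$, the terms $p*n$ are ordered like the pairs $(p,n)$, and they lie above all~$c_m$. An inequality $\sigma<\tau$ holds in $\omega(U)$ precisely if the largest entry with different multiplicities occurs more often in~$\tau$. Hence $\rho$ is an embedding.

Let $H$ be the set of all terms $p*n$ and $\rho(\tau,n)$. For $y\in Y$ we then have $S_y(\rho(\tau,n))\subseteq S_y(\tau)\cup H$. The argument of a term in $H$ consists of terms with level below~$z_1$, so that it is smaller than each set $\{\rho(\tau,n)\}$. We conclude by Lemma~\ref{lem:transfer}(b).
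\end{proof}

To finish, we compare the single Goodstein dilator $\Psi$ with the Ackermann function. In the following, the extended Goodstein theorem for~$\Psi$ includes the assertion that $\Psi$ exists.

\begin{corollary}\label{cor:concrete}
Over $\rca$, the extended Goodstein theorem for~$\Psi$ is equivalent to the statement that $O_\omega(X)$ is well founded for each well order~$X$. It follows from $\Pi^1_1$-transfinite recursion, it implies arithmetical transfinite recursion, and it is unprovable in $\Pi^1_1\text{-}\mathbf{CA}+\mathbf{BI}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:buchholz}, $O_\omega$ is a dilator precisely if $\widehat\Psi$ is one. In that case $\Psi$ exists, by~\eqref{eq:aca} and Proposition~\ref{prop:finite}. So the equivalence follows from Theorem~\ref{thm:AFRW}. The upper bound is the case $D=I$ of Theorem~\ref{thm:main}.

The order $O_\omega(\N+1)$ consists of the principal terms from~\cite{buchholz} (see \cite[Example~1.5]{FR}). Those of level~$0$ have order type $\psi_0(\varepsilon_{\Omega_\omega+1})$. This is the proof-theoretic ordinal of $\Pi^1_1\text{-}\mathbf{CA}+\mathbf{BI}$, so that the latter does not prove their well foundedness~\cite{buchholz,BFPS}.

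For the remaining implication, we recall the term system $\widehat A(X)$ from~\cite[Definition~3.6]{AFRW}, which extends the Ackermann normal forms. Up to notation, it consists of a minimum~$0$ and of lexicographically ordered sequences $s=\langle(x_0,s_0),\dots,(x_{k-1},s_{k-1})\rangle$. Here we have $x_0>\dots>x_{k-1}$ in~$X$, and each $s_i\in\widehat A(X)$ is smaller than the initial segment of $s$ with length~$i$. If $\widehat A$ preserves well foundedness, then arithmetical transfinite recursion holds, by \cite[Proposition~3.19]{AFRW} and H.~Friedman's theorem on the Veblen hierarchy (see~\cite{marcone-montalban}). So it suffices to embed $\widehat A(X)$ into $\widehat\Psi(1+X)$. Put $o(0)=0$ and
\begin{equation*}
o(s)=\psi_\bot(\gamma)\quad\text{with}\quad\gamma=\{\alpha_i\,|\,i<k\}\quad\text{and}\quad\alpha_i=\psi_{x_i}(\{o(s_i)\}).
\end{equation*}
Induction on terms shows that $o$ is order preserving. By a second induction we check the normal form conditions, which are trivial for the terms~$\alpha_i$. A term of level~$\bot$ in $S_\bot(\alpha_i)$ is a subterm of $o(s_i)$. By the induction hypothesis it is at most $o(s_i)<\psi_\bot(\gamma_{>\alpha_i})$, which gives~\eqref{eq:A} and~\eqref{eq:B} for this term. Any other term in $S_\bot(\alpha_i)$ has an argument of the form $\{o(r)\}<\{\alpha_i\}\leq\gamma$, as required for~\eqref{eq:B}.
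\end{proof}

\appendix

\section{Dilators in terms of lexicographic trees}\label{appendix}

Here we derive Proposition~\ref{prop:tree} from Girard's description of the order on $E(X)$ \cite[Sections~3.2 and~6.4]{girard}. We use the formulation in~\cite[Section~2]{freund-zoo}, which is established in $\rca$. It assumes that $E$ is monotone on morphisms, which is automatic for dilators \cite[Proposition~2.3.10]{girard}.

Each constructor $\sigma$ of arity $n_\sigma$ comes with a permutation $\pi_\sigma$ of $n_\sigma$. For a linearly ordered set $a$ with $n_\sigma$ elements, let $a^\sigma_i$ be the element at position $\pi_\sigma(i)$. Any two distinct constructors come with a number $p(\sigma,\tau)=p(\tau,\sigma)\leq\min(n_\sigma,n_\tau)$ and satisfy exactly one of two relations $\sigma\lhd\tau$ and $\tau\lhd\sigma$. With $p(\sigma,\sigma)=\infty$, the cited results are as follows.
\begin{enumerate}[label=(G\arabic*)]
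\item We have $\sigma(a)<\sigma(b)$ precisely if $\langle a^\sigma_i\rangle_{i<n_\sigma}$ is lexicographically smaller than $\langle b^\sigma_i\rangle_{i<n_\sigma}$.
\item Let $\sigma\neq\tau$ and $p=p(\sigma,\tau)$. For $i,j<p$, the inequalities $\pi_\sigma(i)<\pi_\sigma(j)$ and $\pi_\tau(i)<\pi_\tau(j)$ are equivalent. We have $\sigma(a)<\tau(b)$ precisely if $\langle a^\sigma_i\rangle_{i<p}$ is lexicographically smaller than $\langle b^\tau_i\rangle_{i<p}$, or these sequences are equal and $\sigma\lhd\tau$ holds.
\item We have $p(\sigma,\sigma'')\geq\min(p(\sigma,\sigma'),p(\sigma',\sigma''))$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
We begin with an invariance property.

\begin{claim}
If $p(\sigma,\sigma')>p(\sigma,\tau)=p$, then we have $p(\sigma',\tau)=p$, and $\sigma\lhd\tau$ is equivalent to $\sigma'\lhd\tau$.
\end{claim}
\noindent The equation follows from (G3). If the equivalence fails, we may assume $\sigma\lhd\tau\lhd\sigma'$ by symmetry. The first part of (G2) allows us to choose finite sets $a,b,c\subseteq\mathbb Q$ with $a^\sigma_i=b^\tau_i=c^{\sigma'}_i$ for $i<p$ and $c^{\sigma'}_p<a^\sigma_p$. The second part then gives $\sigma(a)<\tau(b)<\sigma'(c)<\sigma(a)$, which is absurd.

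As labels we take the well order $W=E(\N\times\N)$. For each constructor~$\tau$ and each $i\leq n_\tau$, fix a set $c=c(\tau,i)\subseteq\N\times\N$ with $n_\tau$ elements and
\begin{equation*}
\{c^\tau_j\,|\,j<i\}=\{(1,0),\dots,(i,0)\}.
\end{equation*}
This is possible as all gaps around these points are infinite. Given $\sigma$ and $i\leq n_\sigma$, let $\sigma_i$ be the constructor with least code that satisfies $p(\sigma,\sigma_i)>i$. Its arity is at least~$i$, so that we can put $u_i(\sigma)=\sigma_i(c(\sigma_i,i))\in W$. We now define
\begin{equation*}
\eta(\sigma(a))=\langle u_0(\sigma),a^\sigma_0,u_1(\sigma),a^\sigma_1,\dots,a^\sigma_{n_\sigma-1},u_{n_\sigma}(\sigma)\rangle.
\end{equation*}
Consider $\sigma\neq\tau$ with $p=p(\sigma,\tau)$. For $i<p$ we get $\sigma_i=\tau_i$ from (G3), and hence $u_i(\sigma)=u_i(\tau)$. Two uses of the claim show that we have $p(\sigma_p,\tau_p)=p$ and that $\sigma_p\lhd\tau_p$ is equivalent to $\sigma\lhd\tau$. By (G2) and the choice of the sets $c(\cdot,p)$, it follows that $u_p(\sigma)<u_p(\tau)$ holds precisely if $\sigma\lhd\tau$. So (G1) and (G2) say that $\eta$ is an embedding into the lexicographic order. Clearly it is natural and preserves supports.

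Let $P(X)$ consist of all sequences $\langle u_0(\sigma),x_0,u_1(\sigma),x_1,\dots\rangle$ of length at most $2n_\sigma+1$, where $\sigma$ is any constructor and where the entries $x_i\in X$ satisfy
\begin{equation*}
x_i<x_j\quad\Leftrightarrow\quad\pi_\sigma(i)<\pi_\sigma(j).
\end{equation*}
With arithmetical comprehension, this defines a tree predilator that contains the values of~$\eta$.

Suppose that $P(X)$ has an infinite descending sequence for some well order~$X$. If almost all of its members extend a given finite sequence, then almost all do so properly. Their next entries decrease weakly in the well order $W+X$ and are thus eventually constant. By arithmetical induction and comprehension, we get an infinite sequence $v_0,x_0,v_1,x_1,\dots$ all of whose finite initial segments lie in $P(X)$. The elements $x_i$ are pairwise distinct.

Consider the well order $Z=(1+X\times2)\times\N$ and its elements $x^k=((x,k),0)$ for $x\in X$ and $k<2$. Given $i\in\N$, take a constructor $\sigma$ that witnesses $\langle v_0,x_0,\dots,v_i,x_i\rangle\in P(X)$. The points $x_0^0,\dots,x_{i-1}^0,x_i^1$ are ordered like $x_0,\dots,x_i$, and all gaps around them are infinite. So we find $a\subseteq Z$ such that $\alpha_i=\sigma(a)\in E(Z)$ satisfies
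\begin{equation*}
\eta(\alpha_i)=\langle v_0,x_0^0,\dots,v_{i-1},x_{i-1}^0,v_i,x_i^1,\dots\rangle.
\end{equation*}
In view of $x_i^0<x_i^1$ we get $\alpha_{i+1}<\alpha_i$ for all~$i$. This contradicts the assumption that $E$ is a dilator.
\end{proof}

\end{document}
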